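\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fpn}{{\mathbb F}_{p^{\nu}}}
\newcommand{\Zpn}{{\mathbb Z}_{p^{\nu}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{{\rm N}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{A formula for the indices of inseparability of
elementary abelian extensions with one break}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
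\noindent
Let $K$ be a local field of characteristic $p$ with finite
residue field and let $L/K$ be a totally ramified
$(\Z/p\Z)^{\nu}$-extension with one ramification break.
Keating gave a recursive algorithm which recovers the indices
of inseparability of $L/K$ from the norm group, and
characterized certain lower bounds for the indices by a
linearity property of this group. We give a short proof of
these results which needs neither a computation of the norm
group nor an induction. The algorithm is replaced by a closed
formula, valid for every degree and every value of the break.
\end{abstract}

\section{Introduction}

Let $L/K$ be a totally ramified Galois extension of local
fields of degree $p^{\nu}$, where $p$ is the residue
characteristic. By expanding a uniformizer of $K$ in powers of
a uniformizer of $L$, Fried \cite{fried} and Heiermann
\cite{heier} attached to $L/K$ its {\em indices of
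inseparability} $i_0,\dots,i_{\nu}$. These carry more
information than the ramification filtration. The difference
is greatest when $L/K$ has a single break $b$, since the
filtration then supplies only $i_0$, $i_{\nu}$, and bounds for
the other indices.

An extension with one break is abelian, so one can ask how its
indices are encoded in the norm group
$H=\N_{L/K}(L^{\times})$. Keating \cite{elem} answered this
question in characteristic $p$. His main result is a procedure
which determines all the $i_j$ from $H$
\cite[Algorithm~4.2]{elem}, together with a criterion for the
inequalities $i_j\ge bp^{\nu}-kp^j$ in terms of
$\Fpn$-linearity \cite[Th.\,5.3, Cor.\,5.9]{elem}. He first
computes the norms of a set of Artin-Hasse units, using
products over roots of unity and M\"obius inversion. Schmid's
formula and independence of characters turn these norms into
relations among the coefficients of the Artin-Schreier
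equations for $L$. The algorithm and the criterion are then
extracted by two reverse inductions. A later treatment of the
case $\nu=2$ in characteristic 0 \cite[Th.\,3.1]{refined}
starts from the same norm computation. We also mention Monge's
general algorithm \cite[\S4]{monge} for passing from a norm
group to an Eisenstein polynomial.

In this paper we argue directly in $L$. If $X^p-X-\beta$ has a
root in $L$, we expand $\beta\in K$ to first order in terms of
a uniformizer of $L$ and apply the classical reduction
$z^p\sim z$ of Artin-Schreier theory. This gives a single
congruence between $\beta$ and powers of its derivative. As
$\beta$ varies we obtain a $\nu\times\nu$ linear system whose
matrix is invertible over $\OO_K$, and the indices are read off
from the valuations of its solution (Theorem~\ref{formula}).
Formulas of this kind were found in \cite{elem} for $b<p$ and
for $\nu=2$; ours has no restriction on $b$ or $\nu$. Keating's
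criterion (Theorem~\ref{main}) follows by counting the roots of
one polynomial.

Several ingredients come from \cite{elem}: the choice of
uniformizers, the objects $B_0$ and $w_j$, the observation that
second-order terms are negligible, the duality in
Lemma~\ref{dual}, and the passage to characteristic 0 by
truncation. Moreover, our congruence (\ref{key}), read one
coefficient at a time, is the system \cite[(4.17)]{elem}. What
is new is its direct derivation and its use as a linear system
over $K$. The invertibility of this system is the usual
property of Moore determinants, which Elder and Keating
\cite[\S3]{EK} also apply to extensions with one break. We
assume no result from \cite{elem} or its sequels.

Section~\ref{ram} recalls the definitions. In
section~\ref{unif} we compare uniformizers of $K$ and $L$, and
in section~\ref{AS} we prove the formula. In
section~\ref{explicit} we deduce the criterion and the special
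formulas of \cite{elem}. Section~\ref{char0} recovers the
corollaries of \cite{elem} in characteristic 0.

\section{Ramification breaks and the indices} \label{ram}

In this section we fix notation and record the facts about
indices of inseparability that we use.

Let $K$ be a local field with finite residue field $\Kbar$ of
characteristic $p$. We write $v_K$, $\OO_K$, $\M_K$ for its
normalized valuation, valuation ring and maximal ideal, and put
$U_K^r=1+\M_K^r$ and $e=v_K(p)\le\infty$. Throughout the paper
$L/K$ is a totally ramified Galois extension of degree
$n=p^{\nu}>1$ with a single ramification break $b\ge1$. This
means that $v_L(\sigma(\pi)-\pi)=b+1$ for every nontrivial
$\sigma\in\Gal(L/K)$, where $\pi$ is a uniformizer of $L$. It
forces $\Gal(L/K)\cong(\Z/p\Z)^{\nu}$. We put
$H=\N_{L/K}(L^{\times})$.

Expand a uniformizer $t$ of $K$ as
$t=\sum_{h\ge0}c_h\pi^{h+n}$, with Teichm\"uller coefficients
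$c_h$. The indices of inseparability are given by $i_{\nu}=0$
and, for $0\le j<\nu$,
\begin{equation} \label{def}
\tilde{\imath}_j=\min\{h\ge1:c_h\ne0,\;v_p(h)\le j\},\qquad
i_j=\min\{\tilde{\imath}_j,\,i_{j+1}+ne\}.
\end{equation}
In characteristic $p$ this says $i_j=\tilde{\imath}_j$. The
$i_j$ do not depend on $t$ or $\pi$, and the Hasse-Herbrand
function satisfies
$n\phi_{L/K}(x)=\min\{i_j+p^jx:0\le j\le\nu\}$
\cite[Th.\,7.1, Cor.\,6.11]{heier}. In our case
$n\phi_{L/K}(x)=bn-b+x$ for $x\ge b$. Taking $x=b$, and then
$x$ large, gives
\begin{equation} \label{bounds}
i_j\ge bn-bp^j,\qquad i_0=bn-b.
\end{equation}

\section{Uniformizers in extensions with one break}
\label{unif}

From here until the end of section~\ref{explicit} we assume
that $K$ has characteristic $p$. Then $p\nmid i_0$, so
$p\nmid b$. In this section we express the indices through the
valuations of $\nu$ elements of $K$.

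Let $t$ be any uniformizer of $K$ which lies in $H$, and write
$t=\N_{L/K}(\pi)$. Then $K=\Kbar((t))$ and $L=\Kbar((\pi))$.
Set $s=\pi^n$. For a Laurent series $f=f(t)\in K$ we denote by
$f(s)\in L$ the result of substituting $s$ for $t$. We call a
Laurent series {\em reduced} if every exponent which occurs in
it is prime to $p$.

The minimum polynomial of $\pi$ over $K$ is an Eisenstein
polynomial $X^n+a_1X^{n-1}+\dots+a_{n-1}X-t$. Therefore
\begin{equation}
t=s(1+\epsilon),\qquad
\epsilon=\sum_{i=1}^{n-1}a_i(t)\pi^{-i}=\sum_{h\ge1}c_h\pi^h.
\end{equation}

\begin{lemma} \label{eps}
We have $s^{-b}\epsilon^2\in\OO_L$, and $c_h=0$ whenever
$n\mid h$ and $0<h<bn$.
\end{lemma}

\proof The valuations of the nonzero terms $a_i(t)\pi^{-i}$ lie
in distinct nonzero classes modulo $n$. So $m=v_L(\epsilon)$ is
the least of them, and $n\nmid m$. Hence $m=i_{\nu-1}$, and
$2m\ge bn$ by (\ref{bounds}). This is the first claim. Since
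$t/s\equiv1\pmod{\M_L^m}$, replacing $a_i(t)$ by $a_i(s)$
changes $a_i(t)\pi^{-i}$ by an element of
$\M_L^{2m}\subset\M_L^{bn}$. The second claim follows, because
no exponent of $\pi$ in $\sum_ia_i(\pi^n)\pi^{-i}$ is divisible
by $n$. \qed \medskip

We now sort the terms of $bs^{-b}\epsilon$ by the $p$-adic
valuation of the exponent. By the lemma,
\begin{equation} \label{sort}
bs^{-b}\epsilon\equiv\sum_{j=0}^{\nu-1}\epsilon_j
\pmod{\OO_L},\qquad\text{where}\quad
\epsilon_j=b\sum_{v_p(h)=j}c_h\pi^{h-bn}.
\end{equation}
Each exponent in $\epsilon_j$ has $p$-adic valuation exactly
$j$. Thus there is a reduced series $u_j\in K$ such that
\begin{equation} \label{uj}
\epsilon_j^{p^{\nu-j}}=u_j(s).
\end{equation}
Since $v_L(\epsilon_j)=p^jv_K(u_j)$, definition (\ref{def})
becomes
\begin{equation} \label{iu}
i_j=bn+\min\{p^lv_K(u_l):0\le l\le j\}\qquad(0\le j<\nu).
\end{equation}

\section{Artin-Schreier equations} \label{AS}

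In this section we determine the $u_j$ modulo $\OO_K$, and
hence the indices, from the Artin-Schreier equations which
define $L$.

We first recall some standard theory. Let $\wp(z)=z^p-z$ and
$B=K\cap\wp L$, so that $B/\wp K$ has order $n$. By class field
theory and Schmid's formula \cite[XIV\,\S5]{cl}, each of the
groups $B$ and $H$ is the annihilator of the other under the
pairing
\begin{equation} \label{schmid}
K\times K^{\times}\longrightarrow\F_p,\qquad
[\beta,\eta)=\Tr_{\Kbar/\F_p}\Res(\beta\,d\eta/\eta).
\end{equation}
Let $B_0$ be the group of reduced polynomials in $t^{-1}$ which
lie in $B$. Modulo $\wp K$, any element of $B$ has the form
$\beta+x$, with $\beta$ a reduced polynomial in $t^{-1}$ and
$x\in\Kbar$. Since $t\in H$ we have
$\Tr_{\Kbar/\F_p}(x)=[\beta+x,t)=0$, so $x\in\wp\Kbar$. Hence
$B=B_0\oplus\wp K$ and $|B_0|=n$. A nonzero $\beta\in B_0$
defines a subextension of degree $p$ with break $-v_K(\beta)$
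\cite[III\,\S2]{FV}. The upper numbering passes to quotients,
so this break is $b$. Thus every nonzero element of $B_0$ has
valuation $-b$.

For $\beta=\sum_{h\le b}x_ht^{-h}\in\M_K^{-b}$ define the
leading coefficient and the normalized derivative by
\begin{equation}
\lambda\beta=x_b,\qquad
\partial\beta=\frac{d\beta}{d(t^{-b})}
=\sum_{h\le b}\frac hb\,x_ht^{b-h}.
\end{equation}
Let $D$ stand for either $\lambda$ or $\partial$. Then
$D:\M_K^{-b}\to\OO_K$ is $\Kbar$-linear,
$v_K(D\beta)\ge b+v_K(\beta)$, and
$D\beta\equiv\lambda\beta\pmod{\M_K}$. By the preceding
paragraph, $\lambda$ is injective on $B_0$.

\begin{lemma} \label{moore}
Every additive map $\theta:B_0\to K$ has a unique expression
$\theta(\beta)=\sum_{j=0}^{\nu-1}y_j(D\beta)^{p^{\nu-j}}$ with
$y_j\in K$. If $\theta(B_0)\subset\M_K^r$ for some $r\in\Z$,
then all the $y_j$ lie in $\M_K^r$.
\end{lemma}

\proof Let $\beta_1,\dots,\beta_{\nu}$ be an $\F_p$-basis of
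$B_0$. It suffices to show that the matrix
$A=\big((D\beta_i)^{p^{\nu-j}}\big)_{i,j}$ is invertible over
$\OO_K$. If it is not, take the $p$th root of a linear relation
among its columns modulo $\M_K$. This gives a nonzero additive
polynomial over $\Kbar$ of degree at most $n/p$ which vanishes
on the $n$ elements of $\lambda(B_0)$, a contradiction.
\qed \medskip

Applied to the inclusion of $B_0$ in $K$, the lemma gives
unique $W_j,w_j\in\M_K^{-b}$ such that
\begin{equation} \label{system}
\beta=\sum_{j=0}^{\nu-1}W_j(\partial\beta)^{p^{\nu-j}}
=\sum_{j=0}^{\nu-1}w_j(\lambda\beta)^{p^{\nu-j}}
\qquad\text{for all }\beta\in B_0.
\end{equation}
The $w_j$ are the elements used in \cite{elem}. We need them
only in order to recover the statements made there.

\begin{theorem} \label{formula}
For $0\le j\le\nu-1$ we have $W_j\equiv u_j\pmod{\OO_K}$ and
\begin{equation} \label{iW}
i_j=bp^{\nu}+\min\{p^lv_K(W_l):0\le l\le j\}.
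\end{equation}
In particular, $v_K(W_0)=-b$.
\end{theorem}

\proof Let $\beta=\sum x_ht^{-h}\in B_0$. By Lemma~\ref{eps},
for $h\le b$ we have
$t^{-h}\equiv s^{-h}(1-h\epsilon)\pmod{\OO_L}$. Summing over
$h$ and using (\ref{sort}) we get
\begin{equation}
\beta\equiv\beta(s)-bs^{-b}\epsilon\cdot(\partial\beta)(s)
\equiv\beta(s)-\sum_{j=0}^{\nu-1}
\epsilon_j\cdot(\partial\beta)(s)\pmod{\OO_L}.
\end{equation}
The left side lies in $\wp L$. Raising the $j$th term of the
sum to the power $p^{\nu-j}$ does not change it modulo $\wp L$.
Therefore by (\ref{uj}) the series
\[
f=\beta-\sum_{j=0}^{\nu-1}u_j(\partial\beta)^{p^{\nu-j}}\in K
\]
satisfies $f(s)\in\wp L+\OO_L$. This series is reduced, since
$\beta$ and the $u_j$ are reduced and each
$(\partial\beta)^{p^{\nu-j}}$ is a series in $t^p$. Taking
$n$th roots of its coefficients, we can write $f(s)=z^n$ with
$z$ a reduced series in $\pi$. Then $z$ also lies in
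$\wp L+\OO_L$. In this group every negative valuation is
divisible by $p$, so $z\in\OO_L$. Hence $f\in\OO_K$, that is,
\begin{equation} \label{key}
\beta\equiv\sum_{j=0}^{\nu-1}u_j(\partial\beta)^{p^{\nu-j}}
\pmod{\OO_K}\qquad\text{for all }\beta\in B_0.
\end{equation}
Subtracting this from (\ref{system}) and applying
Lemma~\ref{moore} gives $W_j\equiv u_j\pmod{\OO_K}$. Finally,
$v_K(u_0)=i_0-bn=-b$ is negative, so the minimum in (\ref{iu})
depends only on the $u_l$ modulo $\OO_K$. \qed \medskip

The theorem computes the indices from $H$ alone, and so takes
the place of \cite[Algorithm~4.2]{elem}. One chooses a
uniformizer $t\in H$ and finds $B_0$ as the group of reduced
polynomials in $t^{-1}$ which annihilate $H$ under
(\ref{schmid}). One then forms the matrix $A$ of
Lemma~\ref{moore} with $D=\partial$. By Cramer's rule,
$v_K(W_j)$ is the valuation of the determinant obtained by
replacing column $j$ of $A$ with $(\beta_i)_i$.

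\section{Criteria and special formulas} \label{explicit}

In this section we deduce Keating's criterion and explicit
formulas from Theorem~\ref{formula}. We begin by describing
when $W_1,\dots,W_{\nu-1}$ have poles of small order.

\begin{lemma} \label{linear}
For $0\le k\le b-1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Fpn\subset\Kbar$ and $B_0+\M_K^{-k}$ is an
$\Fpn$-subspace of $K$.
\item[(b)] $W_j\in\M_K^{-k}$ for $1\le j\le\nu-1$.
\item[(c)] $w_j\in\M_K^{-k}$ for $1\le j\le\nu-1$.
\end{enumerate}
\end{lemma}

\proof We treat (b) and (c) together by letting $(D,y_j)$ be
either $(\partial,W_j)$ or $(\lambda,w_j)$. For
$y\in\M_K^{-b}$ consider the group
\[
S_y=\{\beta\in\M_K^{-b}:\beta-y(D\beta)^n\in\M_K^{-k}\},
\]
which is an $\Fpn$-space if $\Fpn\subset\Kbar$. For nonzero
$\beta\in\M_K^{-b+1}$ we have
\[
v_K(y(D\beta)^n)\ge-b+n(b+v_K(\beta))>v_K(\beta).
\]
Hence $S_y\cap\M_K^{-b+1}=\M_K^{-k}$. So $\lambda$ embeds
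$S_y/\M_K^{-k}$ in the set of roots of $X-(\lambda y)X^n$.

Suppose $y_j\in\M_K^{-k}$ for all $j\ge1$. Then
$B_0\subset S_{y_0}$ by (\ref{system}), and the $n$ elements of
$\lambda(B_0)$ exhaust the roots of $X-(\lambda y_0)X^n$.
Therefore $S_{y_0}=B_0+\M_K^{-k}$. Taking ratios of nonzero
roots shows that $\Fpn\subset\Kbar$, and (a) follows.

Suppose (a) holds. Choose a nonzero $\beta_1\in B_0$ and set
$y=\beta_1/(D\beta_1)^n$, so that $\beta_1\in S_y$. Since
$|B_0|=n$ we have $B_0\subset\Fpn\beta_1+\M_K^{-k}\subset S_y$.
Lemma~\ref{moore}, applied to
$\theta(\beta)=\beta-y(D\beta)^n$, now shows that
$y_0-y,y_1,\dots,y_{\nu-1}$ lie in $\M_K^{-k}$. \qed \medskip

To restate (a) in terms of $H$ we use the Artin-Hasse series
$E(X)=\exp(\sum_{i\ge0}X^{p^i}/p^i)$, which lies in
$1+X+X^2\Z_p[[X]]$ \cite[I\,\S9]{FV}. In either characteristic
it maps $\M_K^r$ bijectively onto $U_K^r$ for all $r\ge1$. Let
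$\Lambda_K:U_K^1\to\M_K$ be the inverse map, and for $k\ge0$
set
\begin{equation}
H_k=\Lambda_K(H\cap U_K^{k+1}).
\end{equation}
The next lemma is \cite[Th.\,5.8]{elem}.

\begin{lemma} \label{dual}
Suppose $\Fpn\subset\Kbar$ and $k\ge\lfloor b/p\rfloor$. Then
$H_k$ is an $\Fpn$-subspace of $K$ if and only if
$B_0+\M_K^{-k}$ is.
\end{lemma}

\proof Let $\alpha=\sum z_ht^h\in\M_K^{k+1}$. Since
$E'(X)/E(X)=\sum_{i\ge0}X^{p^i-1}$ and $p(k+1)-1\ge b$, we have
$dE(\alpha)/E(\alpha)\equiv d\alpha\pmod{\M_K^b\,dt}$. So for
$\beta=\sum x_ht^{-h}\in B_0$,
\[
[\beta,E(\alpha))=\Tr_{\Kbar/\F_p}\sum_{h\in I}hx_hz_h,
\qquad I=\{h:k<h\le b,\;p\nmid h\}.
\]
The right side is a perfect pairing $\langle x,z\rangle$ on the
finite group $\Kbar^I$, and
$\langle\zeta x,z\rangle=\langle x,\zeta z\rangle$ for
$\zeta\in\Fpn$. Hence a subgroup of $\Kbar^I$ is an
$\Fpn$-subspace if and only if its annihilator is. Apply this
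to the image $C$ of $B_0$ in $\Kbar^I$, which we may identify
with $(B_0+\M_K^{-k})/\M_K^{-k}$. The lemma follows, since
$H_k$ is the preimage of the annihilator of $C$ under the
$\Kbar$-linear surjection $\M_K^{k+1}\to\Kbar^I$.
\qed \medskip

We can now prove the criterion
\cite[Th.\,5.3, Cor.\,5.9]{elem}.

\begin{theorem} \label{main}
For every integer $k$ with $\lceil b/p\rceil\le k\le b-1$ the
following are equivalent:
\begin{enumerate}
\item $i_j\ge bp^{\nu}-kp^j$ for $1\le j\le\nu-1$.
\item $\Fpn\subset\Kbar$ and $B_0+\M_K^{-k}$ is an
$\Fpn$-subspace of $K$.
\item $w_j\in\M_K^{-k}$ for $1\le j\le\nu-1$.
\item $\Fpn\subset\Kbar$ and $\Lambda_K(H\cap U_K^{k+1})$ is an
$\Fpn$-subspace of $K$.
\end{enumerate}
\end{theorem}

\proof Since $v_K(W_0)=-b\ge-kp$, formula (\ref{iW}) shows that
condition 1 holds if and only if $v_K(W_j)\ge-k$ for
$1\le j\le\nu-1$. Now apply Lemmas \ref{linear} and \ref{dual}.
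\qed \medskip

The remaining formulas of \cite[\S5]{elem}, namely Theorem 5.1
and Corollaries 5.4, 5.5 and 5.10, are special cases of
(\ref{iW}).

\begin{cor} \label{special}
\begin{enumerate}
\item[(a)] If $b<p$ then
$i_j=bp^{\nu}+\min\{p^lv_K(w_l):0\le l\le j\}$ for
$0\le j\le\nu-1$.
\item[(b)] If $\Fpn\not\subset\Kbar$ then $i_j=bp^{\nu}-bp^j$
for some $j$ with $1\le j\le\nu-1$.
\item[(c)] Suppose $\nu=2$. If $\F_{p^2}\subset\Kbar$ let
$k\ge0$ be least such that $H_k$ is an $\F_{p^2}$-subspace of
$K$, and otherwise let $k=b$. Then
\[
i_1=bp^2+\min\{-b,\,pv_K(w_1)\}=bp^2-\max\{b,\,pk\}.
\]
\end{enumerate}
\end{cor}

\proof (a) By (\ref{system}), for $\beta\in B_0$ we have
\[
\sum_j(W_j-w_j)(\lambda\beta)^{p^{\nu-j}}
=\sum_jW_j(\lambda\beta-\partial\beta)^{p^{\nu-j}}
\in\M_K^{p-b}\subset\OO_K.
\]
So $W_j\equiv w_j\pmod{\OO_K}$ by Lemma~\ref{moore}, and we may
replace $W_l$ by $w_l$ in (\ref{iW}).

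(b) Lemma~\ref{linear} with $k=b-1$ gives some $j\ge1$ with
$v_K(W_j)=-b$. For this $j$ the minimum in (\ref{iW}) is
$-bp^j$.

(c) Set $k_0=\max\{0,-v_K(W_1)\}\le b$, so that
$i_1=bp^2-\max\{b,pk_0\}$. By Lemma~\ref{linear} we also have
$k_0=\max\{0,-v_K(w_1)\}$, which gives the first formula. If
$\F_{p^2}\not\subset\Kbar$ the same lemma gives $k_0=b=k$.
Otherwise, Lemmas \ref{linear} and \ref{dual} show that for
$l\ge\lfloor b/p\rfloor$ the set $H_l$ is an
$\F_{p^2}$-subspace exactly when $l\ge k_0$. On the other hand,
since $H_{l+1}=H_l\cap\M_K^{l+2}$, it is a subspace exactly
when $l\ge k$. So either $k=k_0$ or both are at most $b/p$, and
the second formula follows. \qed \medskip

The derivative in (\ref{system}) cannot be dispensed with in
general. For example, let $\Kbar=\F_8$ and
$B_0=\{xt^{-19}+x^4t^{-17}:x\in\F_8\}$, so that
$\partial\beta=x+x^4t^2$. Comparing the coefficients of $x^4$
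and of $x^2$ in (\ref{system}) gives $W_1=t^{-17}+t^{16}W_0$
and $W_2=t^8W_1$. Hence $(i_0,i_1,i_2)=(133,118,116)$. Here
$w_2=0$, so the formula in (a) would give $i_2=i_1$.

\section{Fields of characteristic 0} \label{char0}

In this section $K$ is a finite extension of $\Q_p$. We recover
\cite[Cor.\,6.1, 6.2]{elem} by the truncation argument given
there, except that we use class field theory to see that the
extension constructed in characteristic $p$ is Galois. We do
not treat the case $b\ge e$, which is handled for $\nu=2$ and
$p>2$ in \cite{refined}.

Two facts from class field theory are needed. First, the index
of the norm group of a finite separable extension is the degree
of its maximal abelian subextension \cite[XI\,\S4]{cl}. Second,
a nontrivial totally ramified abelian extension of $K$ with
norm group $H$ has the single break $b$ if and only if
$U_K^{b+1}\subset H$ and $HU_K^b=K^{\times}$
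\cite[XV\,\S2]{cl}. Both hold in any characteristic. Let $\Zpn$
be the ring of integers of the unramified extension of $\Q_p$
of degree $\nu$.

\begin{cor}
Suppose $b<e$. Then the equivalence of conditions 1 and 4 in
Theorem~\ref{main}, and the formula $i_1=bp^2-\max\{b,pk\}$ in
Corollary~\ref{special}(c), hold for $L/K$ with
``$\Fpn$-subspace'' replaced by ``$\Zpn$-submodule''.
\end{cor}

\proof Let $t$ and $\pi$ be uniformizers of $K$ and $L$, and
set $K'=\Kbar((T))$. Since $p\in\M_K^{b+1}$ we may identify
$R=\OO_K/(t^{b+1})$ with $\OO_{K'}/(T^{b+1})$, so that $t$
corresponds to $T$. Reduce the minimum polynomial of $\pi$ to
$R[X]$ and lift it to a monic polynomial over $\OO_{K'}$ with
nonzero linear term. The lift is separable and Eisenstein. A
root $\pi'$ of it generates an extension $L'/K'$ of degree $n$,
and $\pi\mapsto\pi'$ defines an isomorphism of $R$-algebras
\begin{equation} \label{trunc}
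\OO_L/(t^{b+1})\cong\OO_{L'}/(T^{b+1}).
\end{equation}

Let $H'$ be the norm group of $L'/K'$. Norms are determinants,
so the norms of the units of $L$ and of $L'$ have the same
image in $R^{\times}$. This image has index $n$, because
$U_K^{b+1}\subset H$. Thus $H'U_{K'}^{b+1}$ has index $n$ in
$(K')^{\times}$. By the first fact, $L'/K'$ is abelian and
$U_{K'}^{b+1}\subset H'$. By the second, $b$ is its only break.

By (\ref{trunc}) the expansions of $t$ and $T$ have
corresponding coefficients $c_h$ for $h<bn$. The indices of
$L'/K'$ are less than $bn$, and $bn<en$, so (\ref{def}) shows
that $L/K$ has the same indices as $L'/K'$. Finally, for
$0\le k\le b$ the sets $H_k$ and $H'_k$ are the full preimages
of the same subset of $R$. If $\Fpn\subset\Kbar$ then $\Zpn$
acts on $R$ through $\Fpn$, so $H_k$ is a $\Zpn$-module if and
only if $H'_k$ is an $\Fpn$-space. The corollary now follows
from the results of section~\ref{explicit} for $L'/K'$. \qed

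\end{document}
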